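\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Gate}[1]{\text{\textsc{#1}}}
\newcommand{\hg}{\Gate{h}}
\newcommand{\pg}{\Gate{p}}
\newcommand{\cnot}{\Gate{cnot}}
\newcommand{\cz}{\Gate{cz}}
\newcommand{\cy}{\Gate{cy}}
\newcommand{\swap}{\Gate{swap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Hadamard gates shorten Hadamard-free Clifford circuits by a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical form of Bravyi and Maslov builds every Clifford operator from two Hadamard-free circuits and one layer of Hadamard gates. Here we show that a second Hadamard layer can lower the two-qubit gate count by a constant factor, however well the Hadamard-free circuits are optimized. We give a Clifford circuit that encodes the Hamming code of length $N$, up to phases, with $(5/4+o(1))N$ two-qubit gates and at most $\log_2(N+1)$ Hadamard gates. The constant $5/4$ is optimal among Clifford circuits. The same function needs $(2-o(1))N$ gates in the canonical form, in any $\cnot$ circuit with free qubit permutations, and in any classical circuit of two-input gates. This disproves the conjecture of Bravyi and Maslov that free permutations save at least as many gates as Hadamard gates and free phases do. The conjecture fails already for the $[7,4]$ code, where $8$ gates suffice and a $\cnot$ circuit needs $9$. Finally, we exhibit linear reversible functions whose exact Clifford implementations, with no phases allowed, are shorter than every $\cnot$ circuit by a factor of $16/13-o(1)$.
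\end{abstract}

\section{Introduction}

Clifford circuits, generated by the Hadamard ($\hg$), Phase ($\pg$), and $\cnot$ gates, carry out encoding and syndrome extraction in quantum error correction. They also supply the random unitaries used in benchmarking and tomography. Their cost is usually measured by the number of two-qubit gates. Most compilers spend these gates on Hadamard-free operators, which send each basis state to a basis state times a phase. The simplest such operators are the linear reversible functions computed by $\cnot$ circuits.

Aaronson and Gottesman~\cite{AG} decomposed Clifford operators into eleven stages, and Maslov and Roetteler~\cite{MR} reduced this to seven. Bravyi and Maslov~\cite{BM} obtained the canonical form $F_1HSF_2$, where the $F_i$ are Hadamard-free, $H$ is a layer of Hadamard gates, and $S$ permutes the qubits. This form is one-to-one, so its parameter count cannot be lowered. Later work computed it faster~\cite{Ostrev} and reduced the worst-case depth of Clifford circuits~\cite{MY,Line,AllToAll}.

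Less is known about how far the canonical form can be from the best circuit for a given operator. Ref.~\cite{BM} found a four-qubit linear function that takes $8$ gates as a $\cnot$ circuit and $7$ two-qubit gates as a Clifford circuit. Bravyi, Latone, and Maslov~\cite{BLM} found a six-qubit function with counts $14$ and $12$. If phases are ignored, a $\swap$ costs two gates~\cite{BM}, so a cyclic permutation of $n$ qubits costs at most $2(n-1)$, against $3(n-1)$ for $\cnot$ circuits~\cite{BFJ}. Bravyi and Maslov conjectured that such savings never exceed those gained by letting a $\cnot$ circuit permute its outputs~\cite[Conjecture~1]{BM}.

Our main result is a tight asymptotic separation that disproves this conjecture. We determine, to leading order, both the Clifford cost and the $\cnot$ cost of encoding the Hamming code. Their ratio tends to $8/5$, whether or not permutations are free. The optimal Clifford circuit has two Hadamard layers, and no circuit with one such layer comes within a smaller factor of it. The mechanism resembles superdense coding~\cite{BW}. A classical bit can be flipped in one way, whereas a qubit admits three Pauli flips. Each of them can stand for a different column of the parity-check matrix, and one $\cz$ gate renews four of these columns at once.

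We give two further results. First, the conjecture fails on seven qubits, for a circuit with two Hadamard gates that can be checked by hand. Second, it fails by a constant factor even when phases are forbidden. This needs a lower bound that uses the reversibility of $\cnot$ circuits, since they must in effect compute and then uncompute. The table lists the largest ratios known to us.

\begin{center}
\begin{tabular}{l|l|c|c}
\hline
{\bf $\cnot$ circuit} & {\bf Clifford circuit} & {\bf Earlier} & {\bf Here}\\
\hline\hline
exact & up to phases & $3/2$ & $8/5-o(1)$\\
exact & exact & $14/12$ & $16/13-o(1)$\\
up to permutation & up to phases & conjectured $\le 1$ & $8/5-o(1)$\\
up to permutation & exact & conjectured $\le 1$ & $16/13-o(1)$\\
\hline
\end{tabular}
\end{center}

These gains are for explicit families of operators. We do not change the parameter count of the canonical form or the worst-case cost of Clifford synthesis.

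Several ingredients are known. Gray codes are a standard way to enumerate parities~\cite{AAM,LLH}, and viewing a Clifford circuit as a walk through Pauli frames is common in Hamiltonian simulation~\cite{Schmitz,GM}. The classical complexity of the Hamming syndrome was studied in~\cite{Chashkin,IBR,LLH}. Counting the gates that attach new qubits separately from the others is also done in~\cite{BFJ,JorgLMC}. Other explicit lower bounds for $\cnot$ circuits appear in~\cite{Jorg,GY}, and a quantum advantage for space-limited computation appears in~\cite{Space}.

Only the action of Clifford gates on Pauli operators is assumed as background~\cite{AG}. Section~\ref{sec:hamming} treats the Hamming encoder, and Section~\ref{sec:exact} proves the separation without phases. Section~\ref{sec:limit} bounds the largest possible advantage. Appendix~\ref{app:A} reproves the classical lower bound that we use.

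\section{Quantum advantage for the Hamming encoder}\label{sec:hamming}

Gates may act on any pair of qubits, and no ancillas are used unless stated. We count $\cnot$ gates. The gates $\cz$ and $\cy$ (controlled-$Y$) count as one each, since they are $\cnot$ gates conjugated by single-qubit gates. For a linear reversible function $f$ we consider the four minimum costs of~\cite{BM}.

\begin{center}
\begin{tabular}{c|c|c}
\hline
{\bf Cost} & {\bf Gates} & {\bf Action on $|z\rangle$}\\
\hline\hline
$A(f)$ & $\cnot$ & $|f(z)\rangle$\\
$B(f)$ & $\hg,\pg,\cnot$ & $|f(z)\rangle$\\
$C(f)$ & $\hg,\pg,\cnot$ & $|f(z)\rangle$ times a power of $i$ depending on $z$\\
$D(f)$ & $\cnot$ & $|f(z)\rangle$ with the qubits permuted\\
\hline
\end{tabular}
\end{center}

Clearly $A\ge B\ge C$ and $A\ge D$. The conjecture of~\cite{BM} asserts that $C(f)\ge D(f)$ for all $f$.

Let $k\ge3$ and $N=2^k-1$. Index $N$ bits $z_u$ by the nonzero vectors $u\in\FF_2^k$, and call $z_{e_1},\ldots,z_{e_k}$ the check bits. The function $f_k$ overwrites the check bits with the syndrome $\sum_u z_u u$ and leaves the other bits alone. When the check bits start at zero, $f_k$ is the systematic encoder of the Hamming code.

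\begin{theorem}[\bf Hamming encoder]\label{thm:hamming}
One has $C(f_3)\le 8$ and $D(f_3)=A(f_3)=9$. For all $k\ge3$,
\begin{align}
\tfrac54(N-k)&\le C(f_k)\le \tfrac54N+O(\sqrt N\log N),\label{eq:C}\\
2(N-k)&\le D(f_k)\le A(f_k)\le 2N-k-1.\label{eq:D}
\end{align}
For $k\ge4$, the upper bound in \eqref{eq:C} is attained by a circuit $\hg^{\otimes s}F\,\hg^{\otimes s}$, where $2s\le k$ and $F$ consists of $\cnot$, $\cz$, and $\cy$ gates.
\end{theorem}

\begin{example}\label{ex:seven}
For $k=3$, call the check bits $y_1,y_2,y_3$ and the other bits $x_1,\ldots,x_4$. The function $f_3$ adds to $y$ the vector
\[
x_1(1,1,0)+x_2(0,1,1)+x_3(1,1,1)+x_4(1,0,1).
\]
Apply the following gates in the order listed, where the first argument is the control:
\begin{gather*}
\hg(y_1),\ \ \cnot(y_1,y_2),\ \ \cy(x_1,y_1),\ \ \cnot(y_1,y_3),\ \ \cnot(x_2,y_1),\\
\cy(x_3,y_1),\ \ \cnot(y_1,y_2),\ \ \cy(x_4,y_1),\ \ \cnot(y_1,y_3),\ \ \hg(y_1).
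\end{gather*}
The gates acting only on $y$ multiply to the identity. Commuting the other four gates to the end turns them into the operators
\[
-Y_1X_2,\qquad Z_1X_2X_3,\qquad -Y_1X_2X_3,\qquad -Y_1X_3
\]
on $y$, controlled by $x_1,\ldots,x_4$ respectively. These flip exactly the required bits, so $C(f_3)\le8$.
\end{example}

The theorem has the following consequence for the canonical form.

\begin{corollary}
Let $U_k$ be the Hadamard-free operator implemented by the circuit of Theorem~\ref{thm:hamming} with $(5/4+o(1))N$ gates. Consider any circuit for $U_k$ made of $\cnot$, $\cz$, $\pg$, Pauli, and $\swap$ gates and at most one layer of Hadamard gates. It contains at least $2(N-k)$ $\cnot$ gates.
\end{corollary}

\begin{proof}
A nonempty Hadamard layer between two Hadamard-free circuits creates a superposition, so the layer is empty. Deleting the diagonal and Pauli gates does not change the linear part of the action on basis states. What remains is a circuit of $\cnot$ and $\swap$ gates for $f_k$, and \eqref{eq:D} applies.
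\end{proof}

The proof of Theorem~\ref{thm:hamming} has three parts. Subsection~\ref{ssec:upper} constructs the circuits, Subsection~\ref{ssec:lower} proves the lower bounds in \eqref{eq:C} and \eqref{eq:D}, and Subsection~\ref{ssec:seven} shows that $D(f_3)=9$.

\subsection{How to construct the circuit}\label{ssec:upper}

Fix a Clifford circuit and $k$ of its qubits, called the check qubits. A \emph{time} $t$ is a position between consecutive gates, or either end of the circuit. Let $R_t$ be the product of the gates after time $t$. The \emph{label} of a Pauli operator $Q$ at time $t$ is the vector in $\FF_2^k$ that marks the check qubits on which $R_tQR_t^{-1}$ acts as $X$ or $Y$. The label of a product is the sum of the labels.

Each qubit has three labels, those of its operators $X$, $Y$, and $Z$. The circuit \emph{visits} a vector if that vector is a label of some qubit at some time.

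\begin{lemma}\label{lem:read}
Suppose a Clifford circuit on $k$ qubits has $g$ two-qubit gates, multiplies to the identity, and visits the nonzero vectors $m_1,\ldots,m_p$ (repetitions allowed). Then the function $f(x,y)=(x,\,y+\sum_jx_jm_j)$ has $C(f)\le g+p$. If the circuit consists of $\cnot$ gates, then $A(f)\le g+p$.
\end{lemma}

\begin{proof}
Run the circuit on the register $y$. For each $j$, choose a time $t$ and a single-qubit Pauli operator $Q$ with label $m_j$, and insert at that time the gate $Q$ controlled by $x_j$. Commuting the inserted gates to the end gives a product of the operators $R_tQR_t^{-1}$ controlled by $x_j$. Each adds $x_jm_j$ to $y$ and multiplies by a power of $i$.

In a $\cnot$ circuit, $Z$ has label zero, so we can take $Q=X$. Then $R_tQR_t^{-1}$ is a product of $X$ operators, and no phases arise.
\end{proof}

A $\cnot$ circuit can visit all nonzero vectors with $N-1$ gates. For each $i<k$, apply $\cnot$ gates from qubit $i$ to the qubits $i+1,\ldots,k$ in the order of a cyclic Gray code. These $2^{k-i}$ gates multiply to the identity, and the label of $X_i$ runs through all vectors whose first nonzero coordinate is $i$. Lemma~\ref{lem:read} with $p=N-k$ now gives the upper bound in \eqref{eq:D}. A Clifford circuit can do four times better.

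\begin{lemma}[\bf Four labels per gate]\label{lem:tour}
Let $k\ge4$ and $s=2\lfloor k/4\rfloor$. There is a circuit $F_0$ of $2^{k-2}+O(k2^{k/2})$ gates, each a $\cnot$ or a $\cz$, such that $\hg^{\otimes s}F_0\,\hg^{\otimes s}$ multiplies to the identity and visits every nonzero vector of $\FF_2^k$. Only labels of $X$ and $Y$ operators between the two Hadamard layers are needed.
\end{lemma}

\begin{proof}
The Hadamard gates act on the first $s$ qubits. Put $r=k-s$ and write vectors as $(a,b)\in\FF_2^s\times\FF_2^r$.

Since $s$ is even, the complete graph on the first $s$ qubits splits into $s-1$ perfect matchings. Follow a cyclic Gray code on $s-1$ bits. Whenever bit $j$ changes, apply $\cz$ to every edge of the $j$-th matching. Call this circuit the \emph{tour}. It has $2^{s-1}\cdot s/2=s2^{s-2}$ gates and multiplies to the identity.

After each step of the Gray code, the product of the gates so far is $\cz_\Gamma$ for a graph $\Gamma$, and $\Gamma$ runs through all unions of the matchings. Hence, for every $i$, the neighborhood $\Gamma_i\in\FF_2^s$ of vertex $i$ runs through all vectors whose $i$-th coordinate is zero.

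Given $b_1,\ldots,b_s\in\FF_2^r$, let $E$ be the $\cnot$ circuit $(a,b)\mapsto(a,\,b+\sum_ia_ib_i)$. It has at most $sr$ gates and is its own inverse. A \emph{block} consists of $E$, the tour, and $E$ again. Split $\FF_2^r$ into $\lceil2^r/s\rceil$ lists $b_1,\ldots,b_s$, padding the last list arbitrarily. Let $F_0$ be the concatenation of the corresponding blocks.

During a tour, the part of the circuit already applied is $V=\cz_\Gamma\,E\,\hg^{\otimes s}$, and the remainder is $V^{-1}$. For $i\le s$,
\[
V^{-1}X_iV=Z_i\,X^{(\Gamma_i,\,b_i)},\qquad V^{-1}Z_iV=X_i,
\]
where $X^w$ is the product of $X$ operators over the support of $w$. Thus $X_i$ has label $(\Gamma_i,b_i)$ and $Y_i$ has label $(\Gamma_i+e_i,b_i)$. Over the tour these cover $\FF_2^s\times\{b_i\}$, so every vector is visited. The gate count is at most
\[
\lceil2^r/s\rceil\,(s2^{s-2}+2sr)\le(2^r+s)(2^{s-2}+2r)=2^{k-2}+O(k2^{k/2}).\qedhere
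\]
\end{proof}

Lemmas~\ref{lem:read} and~\ref{lem:tour} give the upper bound in \eqref{eq:C}, with a circuit of the stated form. They apply to any matrix $M$ with $k$ rows and $p$ nonzero columns: the map $(x,y)\mapsto(x,y+Mx)$ costs at most $p+2^{k-2}+O(k2^{k/2})$ gates up to phases.

\subsection{Lower bounds}\label{ssec:lower}

The construction is optimal to leading order, even in a more permissive model.

\begin{lemma}\label{lem:clifflower}
Suppose a Clifford circuit maps every input $|z\rangle$ to a state in which $k$ fixed qubits hold $\sum_uz_uu$ with certainty. Allow ancillas initialized to $|0\rangle$ and free $\swap$ gates. Then the circuit has at least $\frac54(N-k)$ $\cnot$ gates.
\end{lemma}

\begin{proof}
Take those $k$ qubits as the check qubits. Call a qubit \emph{active} if one of its labels is nonzero. At the end of the circuit, $k$ qubits are active and the only nonzero labels are $e_1,\ldots,e_k$. At the start, $X$ on the input $z_u$ has label $u$, because flipping that input changes the syndrome by $u$. So at least $N$ qubits are then active, and all $N$ nonzero labels are present.

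Go through the circuit backwards. Single-qubit gates and $\swap$ gates only permute labels. Consider a $\cnot$ with control $c$ and target $d$. It adds the label of $X_d$ to those of $X_c$ and $Y_c$, and it adds the label of $Z_c$ to those of $Z_d$ and $Y_d$. It therefore produces at most four new labels.

If one of its two qubits is inactive, the gate only copies an existing label to that qubit and produces no new one. Only such gates raise the number of active qubits, and they raise it by at most one. So there are at least $N-k$ gates of this kind and at least $(N-k)/4$ others.
\end{proof}

The classical bound is known~\cite{Chashkin,IBR}; Appendix~\ref{app:A} contains a proof.

\begin{lemma}\label{lem:boolean}
Any circuit of two-input Boolean gates that computes $z\mapsto\sum_uz_uu$ has at least $2(N-k)$ gates, even with free negations and fan-out.
\end{lemma}

A $\cnot$ circuit for $f_k$ is such a circuit, whatever the order of its outputs. This completes the proof of \eqref{eq:C} and \eqref{eq:D}. It also shows that our Clifford circuit beats nonlinear and irreversible classical circuits. That remains true if all of its gates are counted, since in the library $\{\hg,\cnot,\cz,\cy\}$ it has at most $k$ single-qubit gates.

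\subsection{The seven-qubit counterexample}\label{ssec:seven}

Let $m_1,\ldots,m_4$ be the four vectors in Example~\ref{ex:seven}. They have nine nonzero entries in total, so $A(f_3)\le9$. It remains to prove the following.

\begin{lemma}
$D(f_3)\ge9$.
\end{lemma}

\begin{proof}
Exchanging the control and target of every gate replaces the matrix of a circuit by its inverse transpose. So suppose that at most eight $\cnot$ gates compute
\[
x_j'=x_j+m_j\cdot y\quad(j=1,\ldots,4),\qquad y'=y,
\]
with the outputs in any order. Each wire carries a linear form, whose $y$-part is a vector in $\FF_2^3$. Initially the nonzero $y$-parts are $e_1,e_2,e_3$. At the end all seven nonzero vectors occur.

At least four gates are \emph{copies}, which turn a zero $y$-part into a nonzero one. At least four are \emph{creations}, which produce a nonzero $y$-part not seen before. No gate is both, so there are exactly eight gates and each is of one of these kinds. In particular, every control has a nonzero $y$-part, and no $y$-part ever returns to zero.

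The map is an involution, so the same argument applies to the reversed circuit in the variables $x',y$. It shows that no gate has a control carrying one of the forms $x_j'$.

A wire with zero $y$-part has not been touched. It carries some $x_j$, and $x_j$ occurs on no other wire. Hence the result of a copy involves $x_j$. The form $y_i$ can therefore result from neither a copy nor a creation. It follows that the three $y$-wires are never targets, and the other four wires end with the forms $x_j'$.

Suppose one of these four wires is a target only once. It ends with $x_j+a$, where the control's form $a$ does not involve $x_j$. Each output has only one $x$-variable, so $a$ depends only on $y$. The forms on the wires are linearly independent, so the control is a $y$-wire. The resulting $y$-part has weight one, unlike any $m_j$. Thus each of the four wires is a target exactly twice.

After its second gate, such a wire carries its output and cannot be a control. So every control is a $y$-wire or a wire that has been a target exactly once. By induction, every control has a $y$-part of weight one. All final $y$-parts then have weight at most two, which contradicts $m_3=(1,1,1)$.
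\end{proof}

\section{Quantum advantage without phases}\label{sec:exact}

Unwanted phases cancel when a circuit is used together with its inverse. We now exploit this with a function that forces $\cnot$ circuits to make two passes as well.

Let $k$ be even and $q=2^{k/2}$. Identify $\FF_2^k$ with $\FF_q^2$, and put
\[
\calV=\{(\alpha,\alpha^3):\ \alpha\in\FF_q,\ \alpha\ne0\}.
\]
Let $v_1,\ldots,v_{4N}$ list each element of $\calV$ exactly $4(q+1)$ times. The function $h_k$ acts on $5N$ bits, namely $x_1,\ldots,x_{4N}$ and $z_u$ for nonzero $u\in\FF_2^k$, by
\[
x_j\mapsto x_j,\qquad z_u\mapsto z_u+\sum_j(u\cdot v_j)\,x_j .
\]

\begin{theorem}[\bf Exact implementation]\label{thm:exact}
One has $B(h_k)\le\frac{13}2N+O(\sqrt N\log N)$, while
\[
8N-O(N/\log N)\le D(h_k)\le A(h_k)\le8N+O(\sqrt N\log N).
\]
\end{theorem}

We use the following property of $\calV$, a standard small-bias set. The Carlitz--Uchiyama bound~\cite[Ch.~9]{MS} gives
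\[
\Big|\sum_{\alpha\in\FF_q}(-1)^{\mathrm{Tr}(\beta\alpha+\gamma\alpha^3)}\Big|\le2\sqrt q
\qquad\text{for }(\beta,\gamma)\ne(0,0).
\]
So for $w\ne0$, the average of $(-1)^{w\cdot v}$ over $v\in\calV$ is at most $\eta=(2\sqrt q+1)/(q-1)$ in absolute value. Expanding indicator functions in these characters gives two bounds:
\begin{enumerate}
\item[\bf V1] a nonzero vector is orthogonal to at most a fraction $1/2+\eta$ of $\calV$;
\item[\bf V2] for two nonzero vectors, at most a fraction $3/4+\eta$ of $\calV$ is orthogonal to at least one of them.
\end{enumerate}
Put $\epsilon=\eta+2k^2/|\calV|=O(N^{-1/4})$.

Fix a circuit of $g$ $\cnot$ gates that computes $h_k$ up to a permutation of the outputs. Each wire carries a linear form in $x$ and $z$. A gate whose control carries $a$ and whose target carries $b$ replaces $b$ by $a+b$. For a set $J$ of indices, restrict all forms by setting $x_j=0$ for $j\notin J$. Call a gate \emph{$J$-proper} if the restrictions of $a$, $b$, and $a+b$ are all nonzero, and let $p(J)$ count such gates.

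Let $c(v)\in\FF_2^N$ have entries $c(v)_u=u\cdot v$. The input $(x,z)=(0,c(v))$ is a fixed point of $h_k$. Call $v\in\calV$ \emph{exposed} if, on this input, there is a time at which exactly one wire holds the value $1$. Let $\lambda$ be the fraction of $\calV$ that is exposed.

The lower bound rests on two lemmas, whose proofs close this section. The first charges the circuit for vectors that are not exposed.

\begin{lemma}\label{lem:elim}
$g\ge p(\emptyset)+4N(2-\lambda)$.
\end{lemma}

The second charges it for vectors that are exposed.

\begin{lemma}\label{lem:twopass}
Suppose $g\le8N$ and at least $2k^2$ vectors are exposed. Let $\mu=2$ if $\lambda>3/4+\epsilon$, let $\mu=1$ if $1/2+\epsilon<\lambda\le3/4+\epsilon$, and let $\mu=0$ otherwise. Then
\[
p(\emptyset)\ge(2+\mu)N-O(N/k).
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
Let $K$ be the operator that adds $\sum_jx_jv_j$ to the check bits $z_{e_1},\ldots,z_{e_k}$. Each $v\in\calV$ can be visited with fewer than $2k$ gates: apply $\cnot$ gates from one qubit in its support to the others, and then undo them. By Lemma~\ref{lem:read}, $K$ has a $\cnot$ circuit with at most $4N+2k|\calV|$ gates.

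Let $W$ implement $f_k$ on the register $z$ up to phases. The phases cancel under conjugation of a diagonal operator, so $W^{-1}Z_{e_i}W=\prod_uZ_u^{u_i}$. Put $\widehat W=\hg^{\otimes N}W\hg^{\otimes N}$. Then
\[
\widehat W^{-1}X_{e_i}\widehat W=\prod_uX_u^{u_i},
\]
and therefore $\widehat W^{-1}K\widehat W$ implements $h_k$ exactly.

Taking for $W$ the Clifford circuit of Theorem~\ref{thm:hamming} gives the bound on $B(h_k)$. If $W$ is instead the $\cnot$ circuit of that theorem, then $\widehat W$ is a $\cnot$ circuit of the same size. This gives the bound on $A(h_k)$.

For the lower bound we may assume $g\le8N$. If fewer than $2k^2$ vectors are exposed, then $\lambda\le\epsilon$, and Lemma~\ref{lem:elim} alone gives $g\ge8N-O(N/k)$. Otherwise we add the two lemmas. Up to $O(N/k)$, the cases $\mu=0,1,2$ give the bounds
\[
6N+2N,\qquad5N+3N,\qquad4N+4N
\]
respectively.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:elim}]
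We claim that for $j\in J$,
\[
p(J)-p(J\setminus\{j\})\ge1,
\]
with equality only if $v_j$ is exposed. Removing the $4N$ indices one at a time then proves the lemma.

Restrict all forms according to $J$. The difference above counts the $J$-proper gates for which one of $a$, $b$, $a+b$ equals $x_j$. For a form $a$, put $\rho(a)=1$ if $a$ involves $x_j$ but is not equal to $x_j$, and put $\rho(a)=0$ otherwise.

Since $v_j\ne0$, some output has $\rho=1$. Let $G$ be the first gate that produces a form with $\rho=1$. One of its inputs equals $x_j$, and the other is nonzero and free of $x_j$. So $G$ is counted in the difference. Just after $G$, exactly one wire has $\rho=1$.

Suppose no other gate is counted. We check that $\rho(a+b)=\rho(a)+\rho(b)$ at every later gate. If none of the three forms equals $x_j$, then $\rho$ is just the coefficient of $x_j$, which is additive. Otherwise the gate is not $J$-proper. Its three forms are then $0,x_j,x_j$ in some order, and $\rho$ vanishes on all of them.

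Thus after $G$ the bit string given by $\rho$ evolves as an ordinary state of the circuit. It ends as $0$ on the $x$-outputs and $c(v_j)$ on the $z$-outputs. The input $(0,c(v_j))$ ends in the same state. The circuit is reversible, so the two states also agree just after $G$. Hence $v_j$ is exposed.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:twopass}]
Set $x=0$, so that all forms depend on $z$ only, and write ``proper'' for $\emptyset$-proper. Define the \emph{tag} $\pi(a)\in\FF_2^k$ of a form by $\pi(z_u)=u$ and linearity. On the input $(0,c(v))$, a wire carrying $a$ holds the value $\pi(a)\cdot v$. For each exposed $v$, choose a time $t_v$ at which all wires but one have tags orthogonal to $v$.

\medskip\noindent\emph{Step 1: two times with few tags.}
Sort the exposed vectors by $t_v$. Split the first $k^2$ of them into $k$ runs of $k$ consecutive vectors. Some run spans at most $g/k$ gates; let $\tau_1$ be its first time.

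At most $g/k$ wires are targets during this run, and each of its $k$ vectors has one exceptional wire. All other wires have tags orthogonal to $k$ distinct vectors, so these tags lie in a subspace of size at most $2^k/k$. Hence at most $2^k/k+g/k+k=O(N/k)$ distinct tags are present at time $\tau_1$.

The last $k^2$ exposed vectors give a time $\tau_2\ge\tau_1$ with the same property. All but $2k^2$ of the exposed vectors have $t_v\in[\tau_1,\tau_2]$.

\medskip\noindent\emph{Step 2: gates outside $[\tau_1,\tau_2]$.}
Call a gate \emph{full} if $\pi(a)$, $\pi(b)$, and $\pi(a+b)$ are all nonzero. Full gates are proper. A gate that erases the last occurrence of a nonzero tag has $\pi(b)\ne0$ and $\pi(a)\notin\{0,\pi(b)\}$, so it is full. A gate that introduces an absent nonzero tag has $\pi(a+b)\notin\{0,\pi(a),\pi(b)\}$, so it is full too.

All $N$ nonzero tags are present at the start and at the end, and each gate changes the tag of at most one wire. So there are at least $N-O(N/k)$ full gates before $\tau_1$, and at least $N-O(N/k)$ after $\tau_2$.

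\medskip\noindent\emph{Step 3: the remaining gates.}
Maintain $N$ \emph{slots} that hold a basis of the space of forms, each basis form being present on some wire. Initially the slots hold the forms $z_u$. Suppose a gate erases the last occurrence of a form $b$ that is held in a slot. Then $b\ne0$ and $a\notin\{0,b\}$, so the gate is proper. Replace $b$ in its slot by $a$ or by $a+b$. At least one of these choices keeps a basis, because their sum is $b$.

Each gate changes at most one slot. At the end the slots again hold the forms $z_u$, in some order. In particular, each slot starts and ends with a nonzero tag.

Suppose a slot has tag zero at some time. Then one gate changes its tag from nonzero to zero, and another changes it from zero to nonzero. Both gates are proper and neither is full, so they were not counted in Step~2.

Now consider the slots whose tag is never zero. At each time $t_v$, at most one slot has a tag that is not orthogonal to $v$. Discard these slots, of which there are at most $|\calV|$ in total. For each remaining slot, at least $\lambda|\calV|-2k^2$ elements of $\calV$ are orthogonal to one of the tags that the slot takes during $[\tau_1,\tau_2]$. By V1 and V2, the slot takes at least $\mu+1$ different tags there. So at least $\mu$ proper gates change it inside $[\tau_1,\tau_2]$, and these were not counted in Step~2 either.

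Since $\mu\le2$, at least $N-|\calV|$ slots account for $\mu$ further proper gates each. Adding the gates of Step~2 proves the lemma.
\end{proof}

\section{Limits of the advantage}\label{sec:limit}

Bravyi and Maslov~\cite{BM} showed that the advantage is at most a constant factor when the classical circuit is given extra bits. The bookkeeping of Lemma~\ref{lem:clifflower} gives an explicit constant.

\begin{lemma}
Every linear reversible function $f$ is computed by a circuit of at most $4C(f)$ two-input XOR gates with free fan-out.
\end{lemma}

\begin{proof}
Propagate the Pauli operator $X^z$ through an optimal Clifford circuit for $f$ up to phases. For each qubit keep three bits, which record whether the propagated operator anticommutes with $X$, $Y$, and $Z$ on that qubit. For qubit $i$ these bits start as $0,z_i,z_i$. A single-qubit gate permutes them. A $\cnot$ changes four of its six bits, each by adding one of the other two. At the end, the bit for $Z_i$ equals $f(z)_i$.
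\end{proof}

Together with Theorem~\ref{thm:hamming}, this places the supremum of the advantage over XOR circuits between $8/5$ and $4$.

\section{Conclusion}

We showed that Hadamard gates give a constant-factor advantage for linear reversible functions, and that free qubit permutations do not make up for it. For the Hamming encoder up to phases, the factor is $8/5$ to leading order. It holds against the canonical form and against all classical circuits of two-input gates. For exact implementations we obtained the factor $16/13$ over $\cnot$ circuits. The conjecture of Bravyi and Maslov is therefore false, with a counterexample on seven qubits.

We have not determined whether a smaller counterexample exists, or where the largest advantage over XOR circuits lies between $8/5$ and $4$. We also do not know whether $A(f)=O(C(f))$ holds when the $\cnot$ circuit has no extra bits.

\appendix
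\section{Lower bound for Boolean circuits}\label{app:A}

This appendix proves Lemma~\ref{lem:boolean} by the usual gate elimination argument; see~\cite{Chashkin}. Consider an affine map of $m$ variables with $r$ non-constant outputs, whose matrix has distinct nonzero columns. We show by induction on $m$ that it needs at least $2(m-r)$ gates. Constants, negations, and fan-out are free. Fixing a variable preserves the hypothesis on the columns.

Take a minimal circuit, and assume $m>r$. Suppose some output is a variable or its negation. Fixing that variable lowers $m$ by one and $r$ by at least one, so the claim follows by induction.

Otherwise the circuit has a first gate, which reads two distinct variables. Their columns are distinct and nonzero, so their four settings give four different outputs when all other variables are fixed. They therefore cannot both feed only this gate, and one of them feeds two gates. Fix that variable. Both gates can be removed, $m$ drops by one, and $r$ does not grow. The circuit thus has at least $2+2(m-1-r)=2(m-r)$ gates. Taking $m=N$ and $r=k$ gives the lemma.

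\end{document}
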